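\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\droite}{\mathrm{line}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

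\title{Quasi-line foliations with small singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonavero and H\"oring attach a foliation $\sF_x$ to a family of quasi-lines on a projective $n$-fold $X$ and a general point $x$. Under a symmetry assumption on the leaves, they show that $\sF_x$ comes from a rational fibration if its singular locus has the least possible dimension at $x$. We prove that dimension less than $(n-1)/2$ also suffices, and that in both cases the base is a projective space with its lines. In rank one this is a strong form of their conjecture. The bound $(n-1)/2$ is optimal for every $n\geq 3$, and the symmetry assumption cannot be dropped. We also give a necessary and sufficient condition for the existence of their fibration, with no hypothesis on the singular locus.
\end{abstract}

\maketitle

\section{Introduction}

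\subsection{Motivation}

A smooth rational curve $l$ in a complex projective manifold $X$ of dimension $n\geq 2$ is a \emph{quasi-line} if $N_{l/X}\simeq\sO_{\PP^1}(1)^{\oplus n-1}$. Two general points of $X$ are then joined by a finite number $e(X,l)$ of deformations of $l$. One would like to recognise when these curves are lifts of the lines in a projective space. The basic criterion requires a divisor of degree one.

\begin{theorem}[{\cite[Thm.~1.12]{IV03}, \cite[Prop.~2.1]{Ion05}}]\label{thmIV}
Let $D$ be a divisor on $X$ with $D\cdot l=1$ and $h^0(X,\sO_X(D))=m+1\geq 2$. Then there is a rational fibration $(X,l)\dashrightarrow(\PP^m,\droite)$. If $m\geq n$, a Zariski neighbourhood of $l$ is isomorphic to an open subset of $\PP^n$ in such a way that $l$ becomes a line.
\end{theorem}

Bonavero and H\"oring \cite{BH} proposed to construct fibrations from the quasi-lines alone, by means of a foliation. Our aim is to determine how singular this foliation may be, and to identify the base of the fibration.

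\subsection{Setup and main results}

Let $x,y\in X$ be general points. Start from $y$, and repeatedly add the quasi-lines joining $x$ to the general points of the variety already obtained. The process ends with a subvariety $F_{x,y}$. For fixed $x$, these subvarieties are the general leaves of a saturated foliation $\sF_x\subset T_X$ \cite[Thm.~1.2]{BH}. Throughout the paper we write
\[
r:=\rk\sF_x,\qquad s:=\dim_x\sF_x^{\sing},
\]
and we suppose $r<n$. One has $r=1$ exactly when $e(X,l)=1$.

\begin{question}[{\cite[Question 1.3]{BH}}]\label{question}
Is there a rational fibration $\varphi:(X,l)\dashrightarrow(Y,l')$, with $l'$ a quasi-line and $e(Y,l')=1$, under which the general $\sF_x$-leaves are the preimages of deformations of $l'$?
\end{question}

As observed in \cite{BH}, a positive answer forces the following symmetry, which is automatic for $r=1$.

\begin{assumption}\label{assumption}
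For general $x,y\in X$ one has $F_{x,y}=F_{y,x}$.
\end{assumption}

Under this assumption the general leaf is smooth at $x$, and $s\geq r-1$. The main theorem of Bonavero and H\"oring reads as follows.

\begin{theorem}[{\cite[Thm.~1.6]{BH}}]\label{thmBH}
Suppose that Assumption \ref{assumption} holds.
\begin{enumerate}
\item[a)] If $s<r-1+\frac12(n-r)$, the general leaf has a rational fibration over $\PP^1$ with $l$ as a section.
\item[b)] If $s=r-1$, the answer to Question \ref{question} is positive.
\end{enumerate}
\end{theorem}

They conjecture that if $r=1$ and $s=0$, then $l$ has a neighbourhood isomorphic to that of a line in $\PP^n$ \cite[Conj.~1.7]{BH}. This was known when all the cycles of the family through $x$ are smooth at $x$, by work of Ionescu with Naie and with Russo (\cite[Thm.~4.2]{IN03}, \cite[Thm.~2.5]{Ion05}, \cite[Thm.~1.5]{IR10}). We know of no later progress on the question or the conjecture.

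Our main result weakens the hypothesis of Theorem \ref{thmBH},b) and strengthens its conclusion.

\begin{theorem}\label{thmmain}
Under Assumption \ref{assumption}, the following are equivalent.
\begin{enumerate}
\item[a)] $s<\max\{r,\frac{n-1}{2}\}$.
\item[b)] $s<r-1+\frac12(n-r)$, and the sheaf $\sF_x$ is locally free at $x$.
\item[c)] There is a rational fibration $\varphi:(X,l)\dashrightarrow(\PP^{n-r+1},\droite)$ such that the general $\sF_x$-leaves are the preimages of the general lines through $\varphi(x)$.
\end{enumerate}
If these conditions hold, then $s=r-1$.
\end{theorem}

Thus $s$ takes no value in the interval $r\leq s<(n-1)/2$. For $r=1$ we obtain the conjecture, without requiring the singularity to be isolated.

\begin{corollary}\label{corconj}
If $e(X,l)=1$ and $\dim_x\sF_x^{\sing}<(n-1)/2$, then some birational map $X\dashrightarrow\PP^n$ is an open embedding near $l$ and sends $l$ to a line.
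\end{corollary}

The next theorem shows that these bounds are sharp. It also shows that Assumption \ref{assumption} alone does not give a positive answer to Question \ref{question}.

\begin{theorem}\label{thmsharp}
Let $1\leq r\leq s\leq n-2$ be integers such that
\[
\textup{(i)}\quad s\geq r-1+\tfrac12(n-r)\qquad\text{or}\qquad\textup{(ii)}\quad s\geq n-r-1 .
\]
Then there is a pair $(X,l)$ with invariants $(n,r,s)$ which satisfies Assumption \ref{assumption} but not condition \textup{c)} of Theorem \ref{thmmain}. If $r\geq2$, the answer to Question \ref{question} is negative for this pair. In case \textup{(i)} one can take $\sF_x$ locally free at $x$.
\end{theorem}

Taking $r=1$ and $s=\lfloor n/2\rfloor$, we see that the bound $(n-1)/2$ is optimal for every $n\geq3$. Taking $r=s=\lfloor n/2\rfloor$, we see that for $n\geq4$ it is optimal even for the weaker conclusion of Theorem \ref{thmBH},b). If the rank $r\leq n-2$ is fixed as well, the inequality in b) is always optimal, and the one in a) is optimal for $r=1$ and for $r\geq n/2-1$. For the ranks in between we do not determine in general the best bound in a). This problem involves vector bundles of small rank, see Remark \ref{remgap}.

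When the singular locus is arbitrary, Question \ref{question} is decided by the tangent spaces of the leaves at $x$.

\begin{proposition}\label{propcriterion}
The answer to Question \ref{question} is positive if and only if Assumption \ref{assumption} holds and the tangent spaces $T_x\sL$ of the general $\sF_x$-leaves $\sL$ contain a common subspace of dimension $r-1$.
\end{proposition}

No example violating Assumption \ref{assumption} was known in \cite{BH}. Such examples exist in every possible rank, so the assumption has to be kept in Theorems \ref{thmBH},b) and \ref{thmmain}.

\begin{proposition}\label{propasym}
For all $2\leq r<n$ there is a pair $(X,l)$ with $s=r-1$ and $\sF_x$ locally free at $x$ for which Assumption \ref{assumption} fails.
\end{proposition}

To prove Theorem \ref{thmmain} we let $y$ vary and record the tangent space of $F_{x,y}$ at the fixed point $x$. This gives a subsheaf $\sP$ of the trivial bundle with fibre $T_xX$. In Section \ref{sectangent} we embed $\sP$ near $x$, away from its singular locus, as a subbundle of a trivial bundle of rank only $s+1$. In Section \ref{secmain} we extend this embedding across the singular locus and deduce that $\det\sP$ has degree $-1$ on $l$. The examples are in Section \ref{secexamples}.

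\subsection{Notation and basic definitions}

The ground field is $\C$. We write $\PP(V)$ for the space of lines in $V$ and $\Gr(r,V)$ for the Grassmannian of $r$-dimensional subspaces. All quasi-lines belong to the irreducible family determined by $l$, which has dimension $2n-2$. Leaves are closed subvarieties.

A \emph{rational fibration} $(X,l)\dashrightarrow(Y,l')$ is a dominant rational map with irreducible general fibre which, after a general deformation of $l$, is defined along $l$ and maps it isomorphically onto $l'$. Birational maps are allowed. The \emph{preimage} of a general curve is the closure of the union of the fibres over its general points.

Let $\sE$ be a saturated subsheaf of rank $r$ of a vector bundle $\mathcal V$ on a manifold. A \emph{Pl\"ucker vector} of $\sE$ is a local generator of $\det\sE\subset\bigwedge^r\mathcal V$. It vanishes exactly on the locus $\sE^{\sing}$ where $\sE$ is not a subbundle, and this locus has codimension at least two. Its order of vanishing at a point is the \emph{multiplicity} of $\sE$ there.

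We use the following facts from \cite[Section 2]{BH} and from deformation theory \cite[II.3]{Kol96}.
\begin{enumerate}
\item[(F1)] The leaf $F_{x,y}$ depends rationally on $(x,y)$, and it contains all the quasi-lines through $x$ and $y$. The point $x$ belongs to $\sF_x^{\sing}$.
\item[(F2)] A rational map which is constant on the general quasi-lines through $x$ is constant on the general $\sF_x$-leaves. This is immediate from their construction.
\item[(F3)] A general quasi-line through $x$ lies in a general $\sF_x$-leaf and has a general tangent direction at $x$. It meets a given subset of codimension at least two at most in $x$.
\end{enumerate}

\section{The tangent spaces of the leaves at the base point}\label{sectangent}

In this section Assumption \ref{assumption} holds, $x$ is a general point, and $V:=T_xX$.

\subsection{Exchanging the two points}

By (F1) there is a saturated subsheaf $\sF\subset p_2^*T_X$ on $X\times X$ whose fibre at a general point $(x,y)$ is $T_yF_{x,y}$. Let $\sG\subset p_1^*T_X$ be its pull-back by the exchange of the factors, and set
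\[
\sP:=\sG|_{\{x\}\times X}\subset V\otimes\sO_X .
\]
By generic flatness, the restrictions of $\sF$ and $\sG$ to $\{x\}\times X$ are saturated subsheaves, and Pl\"ucker vectors restrict to Pl\"ucker vectors. In particular $\sF$ restricts to $\sF_x$.

For $y\notin\sP^{\sing}$ let $P_y\subset V$ be the fibre of $\sP$ at $y$. For general $y$ we have
\[
P_y=T_xF_{y,x}=T_xF_{x,y}.
\]
So $y\mapsto P_y$ is constant along the general $\sF_x$-leaves. By (F3), the union of the $P_y$ is dense in $V$.

\begin{lemma}\label{lemsym}
At the point $x$, the sheaves $\sF_x$ and $\sP$ have singular loci of the same dimension $s$, and they have the same multiplicity $k\geq1$. One of them is locally free at $x$ if and only if the other is.
\end{lemma}

\begin{proof}
Since $x$ is general, every component of $\sF^{\sing}$ through $(x,x)$ contains the diagonal, and so dominates the first factor. Hence $s=\dim_{(x,x)}\sF^{\sing}-n$. Expanding a Pl\"ucker vector in powers of $y-x$ in local coordinates, we see that the multiplicity of $\sF_x$ at $x$ is the generic multiplicity of $\sF$ along the diagonal. Finally $\sF_x$ is locally free at $x$ if and only if the fibre of the sheaf $\sF$ at $(x,x)$ has dimension $r$.

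The same three statements relate $\sP$ to $\sG$, and the exchange of the factors fixes the diagonal pointwise. We have $k\geq1$ because $x\in\sF_x^{\sing}$.
\end{proof}

\subsection{The leading form of the foliation}

We identify an analytic neighbourhood of $x$ with a neighbourhood of $0$ in $V$, by a chart whose differential at $x$ is the identity. Write a Pl\"ucker vector of $\sF_x$ as
\[
\omega=\omega_k+\text{terms of higher order},
\]
where $\omega_k:V\to\bigwedge^rV$ is a nonzero homogeneous polynomial map of degree $k$. Let $C\subset V$ be the tangent cone of $\sF_x^{\sing}$ at $x$. It has dimension $s$, and it consists of the limits of sequences $\lambda_ip_i$ with $\lambda_i\in\C$, $p_i\in\sF_x^{\sing}$ and $p_i\to0$.

The zero set of $\omega_k$ can be much larger than $C$. The key point is that the additional zeros lie on none of the spaces $P_y$, even for special $y$.

\begin{lemma}\label{lemkey}
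Let $y$ be any point of $X\setminus\sP^{\sing}$ and let $v\in P_y$. Then $\omega_k(v)\in\bigwedge^rP_y$. If $\omega_k(v)=0$, then $v\in C$.
\end{lemma}

\begin{proof}
Near $(x,y)$ the sheaf $\sG$ is an integrable subbundle of $p_1^*T_X$. The Frobenius theorem gives a holomorphic map $\mu(y',z)\in X$, defined for $y'$ near $y$ and $z$ near $0\in\C^r$, with the following properties: $\mu(y',0)=x$, and $z\mapsto(\mu(y',z),y')$ is an embedding onto the local leaf of $\sG$ through $(x,y')$. The derivative $A_{y'}$ of $\mu(y',\cdot)$ at $0$ is an isomorphism $\C^r\to P_{y'}$.

For general $y'$ the map $\mu(y',\cdot)$ parametrises a piece of $F_{y',x}$. By Assumption \ref{assumption}, this is a general leaf of $\sF_x$. Therefore
\[
\omega(\mu(y',z))=\rho(y',z)\,\frac{\partial\mu}{\partial z_1}\wedge\dots\wedge\frac{\partial\mu}{\partial z_r}.
\]
The function $\rho$ is holomorphic, because the wedge product vanishes nowhere, and its zero set is $\mu^{-1}(\sF_x^{\sing})$. Since $\omega$ has order $k$ at $x$, we can write $\rho(y',tz)=t^k\tilde\rho(y',z,t)$ with $\tilde\rho$ holomorphic for small $t\in\C$. Comparing the coefficients of $t^k$ gives
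\begin{equation}\label{eqleading}
\omega_k(A_{y'}z)=\tilde\rho(y',z,0)\;A_{y'}e_1\wedge\dots\wedge A_{y'}e_r,
\end{equation}
where $(e_i)$ is the standard basis of $\C^r$. This proves the first assertion.

Suppose now that $v=A_yz_0\notin C$. When $(y',z,t)$ tends to $(y,z_0,0)$ with $t\neq0$, the vector $\mu(y',tz)/t$ tends to $v$. Hence $\mu(y',tz)\notin\sF_x^{\sing}$ for all such triples close to $(y,z_0,0)$. In other words, near this point the zero set of $\tilde\rho$ is contained in the smooth hypersurface $\{t=0\}$.

If $\tilde\rho(y,z_0,0)=0$, this zero set is a nonempty hypersurface, so it equals $\{t=0\}$. By \eqref{eqleading}, the form $\omega_k$ then vanishes on $P_{y'}$ for all $y'$ near $y$, and so for all $y'\notin\sP^{\sing}$. The union of these spaces is dense in $V$, so $\omega_k=0$, a contradiction. Thus $\omega_k(v)\neq0$.
\end{proof}

For general $y$, the restriction of $\omega_k$ to $P_y$ is therefore a nonzero form of degree $k$ with values in a line. It defines a hypersurface of $P_y$ contained in $C$. In particular we recover the inequality $s\geq r-1$.

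The next lemma transposes the ramification count of \cite[Lemma 4.3]{BH} to the tangent space. It is the usual computation of the focal locus of a congruence of linear spaces.

\begin{lemma}\label{lemhyperplane}
If $s<r-1+\frac12(n-r)$, then for general $y$ the zero set of $\omega_k$ in $P_y$ is a hyperplane.
\end{lemma}

\begin{proof}
Let $Z\subset\Gr(r,V)$ be a smooth locally closed subvariety which is contained and dense in the image of $y\mapsto P_y$. This map is constant along the leaves, so $\dim Z\leq n-r$. The projection
\[
\pi:I:=\{(P,v)\mid P\in Z,\ v\in P\}\longrightarrow V
\]
is dominant. Hence $\dim Z=n-r$ and $\pi$ is generically \'etale. View $T_PZ$ as a subspace of $\Hom(P,V/P)$. The Jacobian of $\pi$ at $(P,v)$ is the determinant of the map $T_PZ\to V/P$, $\alpha\mapsto\alpha(v)$. On a general $P$ it is a nonzero form of degree $n-r$ in $v$.

Let $G\subset I$ be the reduced divisor defined by $\omega_k(v)=0$, and let $\delta\geq1$ be its degree on a general $P$. By Lemma \ref{lemkey} we have $\pi(G)\subset C$. So $d\pi$ has rank at most $s+1$ along $G$, and the Jacobian vanishes along $G$ to order at least $n-s-1$. It follows that
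\[
n-r\geq\delta\,(n-s-1).
\]
The hypothesis says that $n-s-1>\frac12(n-r)$, so $\delta=1$.
\end{proof}

\subsection{An embedding of small rank}

Suppose that $s<r-1+\frac12(n-r)$. Let $\Omega$ be a small Zariski neighbourhood of $x$, let $f$ be a Pl\"ucker vector of $\sP$ on $\Omega$, and put $U:=\Omega\setminus\sP^{\sing}$. By Lemma \ref{lemsym} we may suppose that $\Omega\setminus U$ has codimension $n-s$. By Lemma \ref{lemkey} there is a section $\beta$ of $\mathrm{Sym}^k\sP^*$ over $U$ such that
\begin{equation}\label{eqbeta}
\omega_k(v)=\beta_y(v)\,f(y)\qquad(y\in U,\ v\in P_y).
\end{equation}
The hyperplanes of Lemma \ref{lemhyperplane} are the kernels of a rational section $\lambda$ of $\sP^*$. The ring $\sO_{X,x}$ is factorial, so after shrinking $\Omega$ we can rescale $\lambda$ to have neither zeros nor poles in codimension one. Then $\lambda$ is regular on $U$, and
\begin{equation}\label{eqpower}
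\beta=q\lambda^k
\end{equation}
for a regular function $q$ on $\Omega$. Since $\dim C=s$, we can choose a linear map $\mathrm{pr}:V\to\C^s$ whose kernel meets $C$ only in $0$.

\begin{proposition}\label{propembedding}
The map $\Psi:=(\mathrm{pr},q\lambda):\sP|_U\to\sO_U^{\oplus s+1}$ is injective on every fibre.
\end{proposition}

\begin{proof}
Let $v\in P_y$ be in the kernel. Then $\beta_y(v)=0$ by \eqref{eqpower}, so $v\in C$ by \eqref{eqbeta} and Lemma \ref{lemkey}. As $\mathrm{pr}(v)=0$, we get $v=0$.
\end{proof}

\section{The main results}\label{secmain}

\subsection{Structure near the base point}

We need a local form of Tango's theorem \cite{Tan74} on morphisms from projective spaces to Grassmannians. The proof follows the argument with two disjoint Schubert varieties due to Mu\~noz, Occhetta and Sol\'a Conde, which is recalled in the introduction of \cite{OT}. See \cite{EHU} for related height bounds, which go back to Bruns and Faltings.

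\begin{lemma}\label{lemtango}
Let $\Omega$ be a manifold and let $S\subset\Omega$ be a closed subset of codimension greater than $N$. Then every subbundle $\sE\subset\sO^{\oplus N}$ on $\Omega\setminus S$ extends to a subbundle on $\Omega$.
\end{lemma}

\begin{proof}
Extend $\sE$ as a saturated subsheaf. If its singular locus is nonempty, localise at the generic point of a component. It thus suffices to extend a subbundle $\sE\subset\sO^{\oplus N}$ from the punctured spectrum of a regular local ring of dimension $d>N$. We use induction on $N$. We may assume that the rank $a$ of $\sE$ satisfies $0<a<N$.

In the punctured spectrum, let $Y_1$ be the locus where the fibre of $\sE$ contains the last basis vector $e_N$. Let $Y_2$ be the locus where it is contained in the kernel of the last coordinate $e_N^*$. These loci are disjoint, and they are zero sets of sections of bundles of rank $N-a$ and $a$. If both were nonempty, their closures would meet in dimension at least $d-N>0$, because the ring is regular. So one of them is empty.

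If $Y_1$ is empty, forgetting the last coordinate embeds $\sE$ as a subbundle of $\sO^{\oplus N-1}$, and this subbundle extends by induction. Thus $\sE$ is trivial. The matrix of $\sE\to\sO^{\oplus N}$ extends to the closed point, and one of its maximal minors is a unit, as required. If $Y_2$ is empty, apply the same argument to the annihilator of $\sE$ in the dual bundle.
\end{proof}

\begin{proposition}\label{proplocal}
Suppose that Assumption \ref{assumption} and condition \textup{b)} of Theorem \ref{thmmain} hold. Then there are decompositions
\[
V=H\oplus V',\qquad \sP=(H\otimes\sO_X)\oplus\sM,
\]
where $\dim H=r-1$ and $\sM\subset V'\otimes\sO_X$ is a saturated invertible subsheaf of multiplicity one at $x$.
\end{proposition}

\begin{proof}
\emph{Step 1: the decomposition.} By Lemma \ref{lemsym} we may suppose that $\sP$ is free on $\Omega$. Then $\beta$, $\lambda$ and $\Psi$ extend to $\Omega$, and $\Psi$ is a matrix of size $(s+1)\times r$. The locus where such a matrix is not injective is empty or has codimension at most $s-r+2$. By Proposition \ref{propembedding} this locus lies in $\Omega\setminus U$, and the inequality in b) says that $n-s>s-r+2$. So $\Psi$ is injective on the fibre at $x$.

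Let $H\subset V$ be the space of values at $x$ of the local sections of $\sP$. The first $s$ components of $\Psi$ factor through $V$, so $\dim H\geq r-1$. Since $x\in\sP^{\sing}$, we have $\dim H=r-1$.

Let $\sL$ be a general leaf. A local section of $\sP$ takes its values in $T_x\sL$ at the general points of $\sL$, hence also at $x\in\sL$. Thus $H\subset P_y$ for general $y$. As $\sP$ is saturated, $H\otimes\sO_X\subset\sP$. Choose a complement $V'$ of $H$ and put $\sM:=\sP\cap(V'\otimes\sO_X)$. This gives the decomposition. The sheaf $\sM$ is saturated of rank one, so it is invertible.

\emph{Step 2: the multiplicity.} Let $g$ be a generator of $\sM$ near $x$, viewed as a function with values in $V'$. If $(h_i)$ is a basis of $H$, then $f=h_1\wedge\dots\wedge h_{r-1}\wedge g$ up to a unit. By Lemma \ref{lemsym}, both $f$ and $g$ have order $k$ at $x$.

Since $g(x)=0$ and $\Psi$ is injective at $x$, the function $q\,\lambda(g)$ is a unit at $x$. Hence so are $q$, $\lambda(g)$ and $\beta(g)=q\,\lambda(g)^k$. By \eqref{eqbeta},
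\[
\omega_k\circ g=\beta(g)\,f .
\]
At $x$, the left side has order at least $k^2$ and the right side has order exactly $k$. Therefore $k=1$.
\end{proof}

\subsection{Structure of $X$}

\begin{proof}[Proof of Theorem \ref{thmmain}]
a) $\Rightarrow$ b). Since $s\geq r-1$, condition a) means that $s=r-1$ or $s<(n-1)/2$. In both cases $s<r-1+\frac12(n-r)$, so Proposition \ref{propembedding} applies. If $s=r-1$, then $\Psi$ is an isomorphism. If $s<(n-1)/2$, then $n-s>s+1$, and the image of $\Psi$ extends to a vector bundle on $\Omega$ by Lemma \ref{lemtango}. In both cases the reflexive sheaf $\sP|_\Omega$ agrees with a vector bundle outside codimension two, so it is locally free. We conclude by Lemma \ref{lemsym}.

b) $\Rightarrow$ c). \emph{Step 1: a divisor of degree one.} Let $\sM$ be as in Proposition \ref{proplocal} and write $\sM=\sO_X(-D)$. Let $l$ be a general quasi-line through $x$, and let $\sL$ be the leaf containing it. Along $l$ the space $P_y=T_x\sL$ is constant. So $\sM|_l\to V'\otimes\sO_l$ factors through the trivial line bundle $(T_x\sL\cap V')\otimes\sO_l$. By (F3) this map vanishes only at $x$. The zero is simple, because $\sM$ has multiplicity one and the direction of $l$ is general. Hence $D\cdot l=1$.

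\emph{Step 2: the linear system.} The linear forms on $V'$ give $n-r+1$ sections of $\sO_X(D)$ vanishing at $x$. They are linearly independent because the $P_y$ span $V$. We obtain one more section by varying $x$, as in the proof of \cite[Thm.~2.5]{Ion05}. Indeed $X$ is rationally connected, so $H^1(X,\sO_X)=0$, and the isomorphism class of
\[
\sO_X(-D)\simeq\det\sP\simeq(\det\sG)|_{\{x\}\times X}
\]
does not depend on $x$. The general point $x$ is not a base point of this fixed linear system. Therefore $m:=h^0(X,\sO_X(D))-1\geq n-r+1$.

\emph{Step 3: the fibration.} Theorem \ref{thmIV} gives $\varphi:(X,l)\dashrightarrow(\PP^m,\droite)$. For general $x$, the composition of $\varphi$ with the projection from $\varphi(x)$ contracts the general quasi-lines through $x$. By (F2), the leaf $F_{x,y}$ is contained in the preimage of the line through $\varphi(x)$ and $\varphi(y)$. This line is general, so its preimage is irreducible of dimension $n-m+1\leq r$. Hence $m=n-r+1$ and the preimage is $F_{x,y}$.

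c) $\Rightarrow$ a). The map $\varphi$ is a submersion near the general point $x$, and $\sF_x$ is the pull-back of the foliation by lines through $\varphi(x)$. Near $x$ its singular locus is the fibre of $\varphi$, so $s=r-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corconj}]
Here $r=1$ and Assumption \ref{assumption} holds. The preceding proof gives a divisor $D$ with $D\cdot l=1$ and $h^0(X,\sO_X(D))\geq n+1$. Apply the second part of Theorem \ref{thmIV}.
\end{proof}

\subsection{Arbitrary singular locus}

\begin{proof}[Proof of Proposition \ref{propcriterion}]
Suppose that the fibration exists. Then Assumption \ref{assumption} holds, and the general leaves contain the fibre through $x$, which is smooth of dimension $r-1$ at $x$. This proves the necessity.

For the converse put $c:=n-r$. If $c=1$, then $s\leq n-2=r-1$ and Theorem \ref{thmmain} applies. Suppose that $c\geq2$. Over a dense open subset $X'\subset X$, the common subspaces form a subbundle $\sR\subset T_{X'}$ of rank $r-1$. By Assumption \ref{assumption}, it is contained in $\sF_z$ for general $z$. For $z\in X'$ and $(z,y)\notin\sG^{\sing}$ set
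\[
\tau_z(y):=\sG(z,y)/\sR(z)\in\PP(T_zX/\sR(z))\simeq\PP^c .
\]
For general $z$ the map $\tau_z$ is constant along the $\sF_z$-leaves, so $d\tau_z$ vanishes on $\sR$. Let $W$ be the open set of those pairs $(z,y)$ as above for which $d_y\tau_z$ is surjective.

\emph{Step 1: a map of constant rank.} Let $l$ be a general quasi-line and let $y\in l$ be any point. We claim that $(z,y)\in W$ for general $z\in l$. By (F3), the map $\tau_z$ is defined on $l\setminus\{z\}$. The bundle $N_{l/X}(-z)$ is trivial. So the quasi-lines through $z$ close to $l$ foliate a neighbourhood of $y$, and their tangent directions at $z$ are local coordinates on their parameter space. The map $\tau_z$ is the linear projection of this direction from $\sR(z)$, which proves the claim.

Now deform $l$ keeping $y$ fixed. We obtain pairs $(z',y)\in W$ for which $\ker d_y\tau_{z'}$ contains any prescribed direction close to $T_yl$. These $r$-dimensional kernels are therefore not all equal, and two general ones meet in dimension at most $r-1$.

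For general $z\in X$ the map $\tau_z$ is defined along the whole of $l$, since a general quasi-line avoids a subset of codimension two. By quasi-compactness of $l$, there are general points $z_1,\dots,z_N$ such that $\psi:=(\tau_{z_1},\dots,\tau_{z_N})$ has rank at least $c+1$ at every point of $l$. As $d\psi$ vanishes on $\sR$, the rank is exactly $c+1$ on a Zariski neighbourhood $X^0$ of $l$.

\emph{Step 2: the base.} Let $Y$ be the normalisation in $\C(X)$ of the closure of $\psi(X^0)$. The induced map $\varphi:X^0\to Y$ has irreducible general fibre. By the constant rank theorem, it is locally a submersion onto a polydisc of dimension $c+1$, followed by an injective holomorphic map to $Y$. The latter is an open embedding because $Y$ is normal of dimension $c+1$. Thus $\varphi$ is a submersion to the smooth locus of $Y$.

The maps $(l,y)\mapsto T_yl\in\PP(T_X)$ and $(l,y,y')\mapsto(y,y')\in X\times X$, where $y\neq y'$ are points on a variable quasi-line, are \'etale. The directions killed by $d\varphi$, and the pairs of points in a common fibre of $\varphi$, form subsets of codimension $c+1\geq3$. Hence $\varphi$ maps a general $l$ isomorphically onto a curve $l'$.

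The leaf $\sL\supset l$ is tangent to $\sR$, so it is the preimage of $l'$. By \cite[Lemma 4.1]{BH}, the curve $l$ is a quasi-line in the smooth locus of $\sL$. So $N_{l'/Y}\simeq N_{\sL/X}|_l$ is a quotient of $N_{l/X}$ of rank $c$ and degree $c$, and $l'$ is a quasi-line. The curves $l'$ obtained in this way join two general points of $Y$, so they are dense in their family. By Assumption \ref{assumption}, two general points of $X$ lie on only one of the varieties $\sL$ \cite[Remark 3.3]{BH}. Hence $e(Y,l')=1$.
\end{proof}

\section{Examples}\label{secexamples}

\subsection{Parabolas with prescribed acceleration}\label{subsecconstruction}

Let $B=\C^m$ with $m\geq2$, let $A=\C^s$, and put $n=m+s$. We start from a subbundle of rank $r$
\[
\sK\subset\bigl(A\otimes\sO_{\PP(B)}(2)\bigr)\oplus\sO_{\PP(B)}
\]
which is not contained in the first summand. It assigns to each $b\in B\setminus\{0\}$ a subspace $K_b\subset A\oplus\C$, with $K_{tb}=\{(t^2\eta,\nu)\mid(\eta,\nu)\in K_b\}$. For general $b$, the set $\Pi_b:=\{\eta\mid(\eta,1)\in K_b\}$ is an affine space of dimension $r-1$ with direction $H_b:=K_b\cap A$.

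\begin{lemma}\label{lemconstruction}
There is a smooth projective compactification $X$ of $B\times A$ containing a quasi-line, such that Assumption \ref{assumption} holds and the following is true. In affine coordinates $(b,w)$ centred at the general point $x$, the foliation $\sF_x$ is regular where $b\neq0$, with fibre
\begin{equation}\label{eqfibre}
\{(\nu b,\ \nu w+\eta)\mid(\eta,\nu)\in K_b\}.
\end{equation}
If $H_b$ is not constant for general $b$, the answer to Question \ref{question} is negative.
\end{lemma}

\begin{proof}
\emph{Step 1: the manifold.} We obtain quasi-lines by blowing up a subvariety that meets a given family of curves, a device used in \cite[Section 2]{IN03}. Write $\PP^m=B\sqcup\PP(B)$, and let $T\supset B\times A$ be the total space of $A\otimes\sO_{\PP^m}(2)$. The sections of $T$ over the lines meeting $B$ are the curves
\begin{equation}\label{eqparabola}
t\longmapsto(b_0+tb,\ w_0+tw_1+t^2\eta).
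\end{equation}
Such a curve meets $T|_{\PP(B)}$ transversally, at the point represented by $(b,\eta)$.

Choose a rational section $\sigma_0$ of the affine bundle $\Pi$ over $\PP(B)$, and a rational frame $\sigma_1,\dots,\sigma_{r-1}$ of its direction. Over a small dense open set $O\subset\PP(B)$, the points
\[
\sigma_0+u\sigma_1+\dots+u^{r-1}\sigma_{r-1},\qquad u^r=b_1/b_2,
\]
form an irreducible submanifold $S\subset T|_O$ which is finite \'etale of degree $r$ over $O$. Here $b_1,\dots,b_m$ are the coordinates of $b$. By the Vandermonde determinant, the fibre $S_b$ spans the affine space $\Pi_b$. Remove from $T$ the fibres over $\PP(B)\setminus O$, blow up $S$, and let $X$ be a smooth projective compactification of the result.

Let $\Gamma$ be a curve \eqref{eqparabola} with $\eta\in S_b$. It meets $S$ at one point $p$, and its normal bundle is an extension
\[
0\to\sO(2)^{\oplus s}\to N_{\Gamma/T}\to\sO(1)^{\oplus m-1}\to0 .
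\]
The normal bundle of its strict transform $l$ consists of the sections of $N_{\Gamma/T}$ whose value at $p$ lies in the image of $T_pS$. Since $S\to O$ is \'etale, this image is a complement to the vertical subspace. So $N_{l/X}$ is an extension of $\sO(1)^{\oplus m-1}$ by $\sO(1)^{\oplus s}$, and $l$ is a quasi-line. These curves form an irreducible family of dimension $2m-2+2s=2n-2$. They are therefore dense among the deformations of $l$.

\emph{Step 2: the foliation.} Translations of $B\times A$ preserve the family, so we take $x$ as origin. The quasi-lines through $x$ and a general point $y=(b,w)$ are
\[
t\longmapsto(tb,\ tw+(t^2-t)\eta),\qquad\eta\in S_b .
\]
Their tangent vectors $(b,w+\eta)$ at $y$ span the $r$-dimensional space \eqref{eqfibre}. By (F1), this space is contained in $T_yF_{x,y}$.

The rational map sending $(b,w)$ to the linear span of $\{(b,w-\eta)\mid\eta\in\Pi_b\}$ is constant on these curves. The closure in $B\times A$ of its fibre through $y$ is
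\[
\sL=\{(tb,\ tw+(t^2-t)\eta+h)\mid t\in\C,\ h\in H_b\},
\]
for any $\eta\in\Pi_b$. This variety has dimension $r$, so by (F2) its closure in $X$ is $F_{x,y}$. The spaces \eqref{eqfibre} form a subbundle on $\{b\neq0\}$, which must then coincide with $\sF_x$.

The variety $\sL$ is swept out by the $H_b$-translates of any quasi-line through $x$ and $y$. This description is symmetric in $x$ and $y$, so Assumption \ref{assumption} holds. Finally $T_x\sL=\C(b,w-\eta)\oplus H_b$. A subspace common to the general $T_x\sL$ lies in $A$, and hence in the general $H_b$. The last assertion now follows from Proposition \ref{propcriterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
Put $m=n-s\geq2$. In each case we choose $\sK$ so that $\sF_x$ is singular along the whole of $\{b=0\}$, and so that $H_b$ is not constant when $r\geq2$. Then $\dim_x\sF_x^{\sing}=s\geq r$, so condition c) fails, and Lemma \ref{lemconstruction} gives the rest.

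\emph{Case (i).} The inequality means that $m-1<s-r+2$. A general map
\[
\sO(-1)^{\oplus r}\longrightarrow\sO(2)^{\oplus s}\oplus\sO
\]
on $\PP^{m-1}$ is then injective on every fibre. Let $\sK$ be its image. The columns $(\eta_j,\nu_j)$ of the map consist of a vector $\eta_j$ of cubic forms and a linear form $\nu_j$. By \eqref{eqfibre}, the vector fields
\[
\bigl(\nu_j(b)\,b,\ \nu_j(b)\,w+\eta_j(b)\bigr),\qquad 1\leq j\leq r,
\]
are a basis of $\sF_x$ on $\{b\neq0\}$, and hence on $B\times A$ by reflexivity. So $\sF_x$ is free there. The fields vanish on $\{b=0\}$, so this set is singular. If $H_b$ were constant and $r\geq2$, then $\sK\simeq\sO(-1)^{\oplus r}$ would contain $\sO(2)$, which is impossible.

\emph{Case (ii).} The inequality means that $m-1\leq r$. If $m=2$ we are in case (i), so let $m\geq3$. Define $K_b$ by
\[
\eta_{r+1}=\dots=\eta_s=0,\qquad b_1\eta_1+\dots+b_{m-1}\eta_{m-1}=b_m^3\,\nu ,
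\]
where the $\eta_i$ now denote the coordinates of $\eta$. This space has dimension $r$ for every $b\neq0$, and it has the required homogeneity. The hyperplane $H_b\subset\C^r$ varies with $b$ because $m-1\geq2$.

By \eqref{eqfibre} and reflexivity, $\sF_x$ is isomorphic on $B\times A$ to the kernel of a map $\sO^{\oplus r+1}\to\sO$ with cokernel $\sO/(b_1,\dots,b_{m-1},b_m^3)$. Along $\{b=0\}$ this cokernel has projective dimension $m\geq3$. So $\sF_x$ is not locally free there, and in particular it is singular.
\end{proof}

\begin{remark}\label{remgap}
Theorems \ref{thmmain} and \ref{thmsharp} leave open whether a pair satisfying Assumption \ref{assumption} can have invariants in the range
\[
\max\{r,\tfrac{n-1}2\}\leq s<\min\{r-1+\tfrac12(n-r),\ n-r-1\}.
\]
This range is empty for $n\leq6$ and for $n=8$. For such a pair, $\sF_x$ would not be locally free at $x$. Localising at a generic point of its non-free locus would give a non-trivial vector bundle of rank $r\leq d-2$ on the punctured spectrum of a regular local ring of dimension $d$.

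In the other direction, a non-constant morphism $\PP^{n-s-1}\to\Gr(r-1,\C^s)$ corresponds to a subbundle $\sE\subset A\otimes\sO$. Taking $\sK=\sE(2)\oplus\sO$ gives a negative answer to Question \ref{question} with $\dim_x\sF_x^{\sing}\leq s$. A positive answer throughout the range would therefore exclude such morphisms beyond the bound of \cite{Tan74}.
\end{remark}

\begin{remark}
Example 4.6 of \cite{BH} describes a fourfold with $r=s=1$, which would contradict Corollary \ref{corconj}. It is built from a rank two vector bundle in an extension $0\to\sO_{\PP^3}\to E\to\mathcal I_{d_0}(-1)\to0$, where $d_0$ is a line. However, no such extension is locally free. If it were, we would have $\det N_{d_0/\PP^3}\simeq\det E|_{d_0}\simeq\sO(-1)$, whereas this determinant is $\sO(2)$.
\end{remark}

\subsection{Failure of the symmetry}

Quasi-lines on cyclic quotients of $\PP^n$ appear in \cite[Example 2.7]{BBI00}, for a group of order $n+1$. Groups of smaller order give non-trivial foliations.

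\begin{proof}[Proof of Proposition \ref{propasym}]
Since $n+1\geq r+2$, we can write $\C^{n+1}=V_0\oplus\dots\oplus V_{r-1}$ with all $V_j\neq0$ and $\dim V_0,\dim V_1\geq2$. Let the group $G$ of $r$-th roots of unity act with weight $j$ on $V_j$.

For general vectors $a,b$ and $g\neq1$, the projections of $a,b,ga,gb$ to $V_0\oplus V_1$ are linearly independent. So a general line in $\PP^n$ is disjoint from its translates. Let $X$ be a resolution of $\PP^n/G$ which is an isomorphism over the smooth locus, and let $\pi:\PP^n\dashrightarrow X$ be the quotient map. Then $\pi$ is \'etale along a general line and embeds it as a quasi-line. These curves form a family of dimension $2n-2$.

The orbit of a general point $a\in\PP^n$ spans a linear space $\Lambda_a\simeq\PP^{r-1}$, which is also the span of the components $a_j\in V_j$. The quasi-lines through $x=\pi(a)$ and $y=\pi(b)$ are the images of the lines $\langle ga,b\rangle$. Their directions at $b$ span the tangent space of $\langle\Lambda_a,b\rangle$. The projection from $\Lambda_a$ is $G$-equivariant, so it induces a map $X\dashrightarrow\PP^{n-r}/G$ contracting the general quasi-lines through $x$. By (F1) and (F2),
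\[
F_{x,y}=\pi(\langle\Lambda_a,b\rangle).
\]
Near $x$ the foliation $\sF_x$ is thus isomorphic to the one given by the projection from $\Lambda_a$. It is locally free of rank $r$, and $s=r-1$.

If $F_{x,y}=F_{y,x}$, then $\langle\Lambda_a,b\rangle=g\langle\Lambda_b,a\rangle$ for some $g\in G$. This $\PP^r$ would contain both $\Lambda_a$ and $\Lambda_b$. That is impossible, because the $r+2$ vectors $a_0,\dots,a_{r-1},b_0,b_1$ are linearly independent.
\end{proof}

\end{document}
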